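# A short proof of the classification of limit geometries of complete projective special real manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindemann proved that the standard form of a closed connected projective special real manifold converges along every ray, and he determined all limits. His proof is a long explicit computation with many cases. We give a short, self-contained proof that treats all dimensions at once. Up to scale, the ray is an orbit of a diagonal one-parameter group, and the limit is the part of the cubic fixed by that group.

## 1. The theorem

### Definitions

Let $h$ be a cubic form on $V=\mathbb R^{n+1}$, $n\ge1$. We identify $h$ with its symmetric trilinear form and put
$$B_z=h(z,\cdot,\cdot)=\tfrac16\,\partial^2h_z .$$
A symmetric bilinear form is *Lorentzian* if it is nondegenerate and has exactly one positive eigenvalue. A point $z$ is *hyperbolic* if $h(z)>0$ and $B_z$ is Lorentzian.

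A *closed connected projective special real (CCPSR) manifold* is a connected component $\mathcal H$ of $\{h=1\}$ that consists of hyperbolic points. It carries the Riemannian metric $-\frac13\partial^2h|_{T\mathcal H}$. (Closedness is equivalent to completeness [CNS], but we do not use this.) The cone $C=\mathbb R_{>0}\mathcal H$ is a component of $\{h>0\}$. We call $\mathcal H$ *singular at infinity* if $dh$ vanishes at a nonzero point of $\partial C$. A *symmetry* is a linear automorphism preserving $h$ and $\mathcal H$. Symmetries are isometries.

A *frame* at $p\in\mathcal H$ is a linear isomorphism $A:\mathbb R\times\mathbb R^n\to V$ that sends $o=(1,0)$ to $p$ and puts $h$ in *standard form*:
$$(h\circ A)(x,y)=x^3-x|y|^2+P(y).\tag{1}$$
Differentiating in $x$ shows that (1) holds exactly when $A$ pulls $B_p$ back to $x^2-\frac13|y|^2$. So frames exist by Gram–Schmidt, and two frames at $p$ differ by an element of $\mathrm O(n)$ acting on $y$.

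For $p\in\mathcal H$ and $0\ne v\in T_p\mathcal H$, let $R$ be the first positive zero of $t\mapsto h(p+tv)$. It exists by Lemma 1 below. The *ray* from $p$ in direction $v$ is
$$\gamma(t)=h(p+tv)^{-1/3}(p+tv),\qquad 0\le t<R,$$
and its *endpoint* is $q=p+Rv\in\partial C$. Suppose $A_t$ are frames at $\gamma(t)$ and $h\circ A_t\to\bar h$ as $t\to R$. Then $\bar h$ is a *limit polynomial*, and the component of $\{\bar h=1\}$ through $o$ is a *limit geometry* of $\mathcal H$.

Put $\kappa=\frac{2}{3\sqrt3}$. For $0\le m\le n-1$ write $y=(s,u,w)\in\mathbb R^m\times\mathbb R^{n-1-m}\times\mathbb R$. Given symmetric matrices $F_1,\dots,F_m$ of size $n-1-m$, set $F(s)=\sum s_iF_i$ and
$$h_F=x^3-x|y|^2+\langle u,F(s)u\rangle+\Big(\tfrac2{\sqrt3}|s|^2-\tfrac1{\sqrt3}|u|^2\Big)w-\kappa w^3 .$$
Call $F$ *admissible* if the eigenvalues of $F(c)$ lie in $[-1,1]$ for all unit vectors $c$. Let $\mathcal H_F$ be the component of $\{h_F=1\}$ through $o$.

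**Theorem** (Lindemann [L1, Theorem 1.11]).

**(A)** *Along every ray in a CCPSR manifold there is a smooth family of frames $A_t$, $0<t<R$, such that $h\circ A_t\to h_F$ as $t\to R$, with $F$ admissible. For any other choice of frames, every accumulation point as $t\to R$ equals $h_F$ up to an orthogonal change of $y$.*

**(B)** *For every admissible $F$, $\mathcal H_F$ is a CCPSR manifold. It is singular at infinity, its symmetry group has dimension at least $1$, and it is a limit geometry of itself.*

**(C)** *For $n\le2$ the complete list is as follows, and each $\mathcal H_F$ in it is homogeneous.*

| $n$ | $m$ | $h_F$ | $\mathcal H_F$ |
|---|---|---|---|
| 1 | 0 | $x^3-xw^2-\kappa w^3$ | the curve $\{ab^2=1,\ b>0\}$ of [CHM] |
| 2 | 0 | $x^3-x(u^2+w^2)-\frac1{\sqrt3}u^2w-\kappa w^3$ | the hyperbolic plane |
| 2 | 1 | $x^3-x(s^2+w^2)+\frac2{\sqrt3}s^2w-\kappa w^3$ | the flat plane |

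### Previous work and what is new

The only earlier proof I know is the original one [L1, Section 2]. It computes the frames and the coefficients of $h\circ A_t$ explicitly and takes their limits one by one. It treats $n=1$, $n=2$ and $n\ge3$ separately, with sixteen cases for $n\geq2$. It also relies on the main theorem of [L2], which says that (1) defines a CCPSR manifold if and only if $|P(y)|\le\kappa|y|^3$.

The contribution of this note is the proof. It has one case distinction, according to whether $dh_q$ vanishes, and it computes no coefficient of $P$ along the ray. It uses only linear algebra and calculus. Of the theorem in [L2] we need only the easy implication, which we reprove. Section 5 shows that the limit polynomial depends, up to equivalence, only on the endpoint of the ray. It also recovers Lindemann's theorem on regular boundaries.

Several ingredients have precedents.

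- The bound on $P$ is from [L2]. Saunderson [S, Proposition 5.1] has the corresponding criterion for hyperbolicity in Gårding's sense.
- Lindemann already uses this bound to exclude divergent terms within his cases.
- The coordinates (2) and the scaling (4) below come from de Wit and Van Proeyen's work on homogeneous cubics [dWVP], where the $F_i$ satisfy Clifford relations.
- Rescaling a convex cone near a boundary point goes back at least to Benzécri [B].
- The signature of $B_q$ is used to constrain asymptotic limits in supergravity in [KLW].

## 2. Two lemmas

Let $\mathcal H\subset\{h=1\}$ be a CCPSR manifold.

**Lemma 1.** *For every frame at every $p\in\mathcal H$, the cubic $P$ in (1) satisfies $|P(y)|\le\kappa|y|^3$. For $0\neq v\in T_p\mathcal H$, the function $t\mapsto h(p+tv)$ has a positive zero.*

*Proof.* It suffices to consider $v=A(0,y)$ with $|y|=1$. Put $c=P(y)$ and
$$\beta(t)=h(p+tv)=1-t^2+ct^3.$$
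If $c\le0$, then $\beta$ has a positive zero. If $c>0$, then $\beta$ decreases on $[0,t_0]$, where $t_0=2/(3c)$, and
$$\beta(t_0)=1-\kappa^2/c^2,\qquad\beta'(t_0)=0,\qquad\beta''(t_0)=2 .$$
Suppose $\beta(t_0)>0$. Then $z=p+t_0v$ lies in $C$. The Gram matrix of $B_z$ on $z,v$ is $\operatorname{diag}(\beta(t_0),\frac13)$. This is positive definite, which is impossible for a Lorentzian form.

So $\beta(t_0)\le0$. Hence $\beta$ has a positive zero and $c\le\kappa$. Replacing $y$ by $-y$ gives the lower bound on $P$. ∎

Now fix a ray from $p$ with endpoint $q$. Up to scale, the combinations of $p$ and $q$ with positive coefficients are the points $\gamma(t)$, $0<t<R$. We have
$$h(q)=0,\qquad h(q,p,p)=1,\qquad h(q,q,p)\ge0,$$
the last because $h(q+\varepsilon p)>0$ for $\varepsilon>0$. Call $q$ *smooth* if $h(q,q,p)>0$, and *singular* otherwise. The next proof shows that $q$ is singular exactly when $dh_q=0$. Set
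$$(e,f)=\begin{cases}(p,q)&\text{if $q$ is smooth,}\\ (q,p)&\text{if $q$ is singular.}\end{cases}$$
In both cases $h(e,f,f)>0$.

**Lemma 2.** *There is a splitting $V=\mathbb Re\oplus L\oplus U$ with $f\in L$ such that:*

1. *$B_e|_L$ is Lorentzian and $B_f|_U$ is negative definite;*
2. *$B_q(L,\,L\oplus U)=0$ if $q$ is smooth, and $B_q(\mathbb Rq\oplus U,\,V)=0$ if $q$ is singular.*

*Proof.* The form $B_q$ is a limit of Lorentzian forms, so it has at most one positive eigenvalue. Since $B_q(p,p)>0$, it is negative semidefinite on
$$W=\{z:h(q,p,z)=0\}.$$

*Smooth case.* The hyperplane $T=\{z:B_q(q,z)=0\}$ contains $q$ but not $p$. Let $L$ be the radical of $B_q|_T$, and let $U$ be a complement of $L$ in $T$. Then $q\in L$, and property 2 holds.

The Lorentzian form $B_p$ is positive on $q\in L$, so its restriction to $L$ is Lorentzian. Any $z\in T$ can be moved into $W$ by adding a multiple of $q$, and this does not change $B_q(z,z)$. Thus $B_q|_T$ is negative semidefinite, and $B_q|_U$ is negative definite.

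*Singular case.* Now $q\in W$ is a null vector of the semidefinite form $B_q|_W$. So it is $B_q$-orthogonal to $W$, as well as to $p$. Hence $q$ lies in the radical $K$ of $B_q$, that is, $dh_q=0$. Write $K=\mathbb Rq\oplus U$, and let $L$ be a complement of $K$ containing $p$. Then property 2 holds.

The form $B_q|_L$ is nondegenerate and positive on $p$, so it is Lorentzian. For the Lorentzian form $B_p$, the space $W$ is the orthogonal space of the nonzero null vector $q$. So $B_p|_W$ is negative semidefinite with radical $\mathbb Rq$. Since $U\subset W$ and $U\cap\mathbb Rq=0$, the form $B_p|_U$ is negative definite. ∎

## 3. Proof of (A)

On $\mathbb R\times\mathbb R^n$, replace the coordinates $x,w$ by
$$a=x-\tfrac2{\sqrt3}w,\qquad b=x+\tfrac1{\sqrt3}w,\tag{2}$$
and write $l=(b,s)$. The point $o$ has $a=b=1$, $s=0$, $u=0$. Since $ab^2=x^3-xw^2-\kappa w^3$, we have
$$h_F=a\,(b^2-|s|^2)-b|u|^2+\langle u,F(s)u\rangle.\tag{3}$$
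Define
$$D_\lambda(a,l,u)=(\lambda^{-4}a,\ \lambda^2l,\ \lambda^{-1}u),\qquad\lambda>0.\tag{4}$$
Composition with $D_\lambda$ multiplies each cubic monomial by a power of $\lambda$. We call the exponent its weight.

| weight | types of monomial |
|---|---|
| positive | $lll,\ llu$ |
| zero | $all,\ luu$ |
| negative | $uuu,\ alu,\ auu,\ aal,\ aau,\ aaa$ |

**Step 1: adapted coordinates.** Take the splitting of Lemma 2, and rescale $e$ by a positive factor so that $3h(e,f,f)=1$. By property 1 we can choose:

- a basis of $L$ starting with $f$, with coordinates $(b,s)$, in which $3B_e|_L=b^2-|s|^2$;
- a basis of $U$, with coordinates $u$, in which $3B_f|_U=-|u|^2$.

Let $a$ be the coordinate along $e$. Through (2), this identifies $V$ with $\mathbb R\times\mathbb R^n$, with $m=\dim L-1$. The weight-zero part of $h$ is
$$3h(ae,l,l)+3h(l,u,u).\tag{5}$$
By (3) it equals $h_F$, where $F$ is defined by $\langle u,F(s)u\rangle=3h(s,u,u)$.

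The point $D_\lambda o=\lambda^{-4}e+\lambda^2f$ is a positive multiple of some $\gamma(t)$, and $\lambda\mapsto t$ is a diffeomorphism $(0,\infty)\to(0,R)$. The limit $t\to R$ corresponds to $\lambda\to\infty$ if $q$ is smooth, and to $\lambda\to0$ if $q$ is singular. All limits below are taken in this direction. Put $h_\lambda=h\circ D_\lambda$.

**Step 2: the Hessian of $h_\lambda$ at $o$ converges.** Call a monomial occurring in $h$ *growing* if its coefficient in $h_\lambda$ is unbounded in the limit. We claim that growing monomials involve only $s$ and $u$.

- If $q$ is smooth, a growing monomial has type $lll$ or $llu$. If it contained $b$, which is the coordinate along $q$, its coefficient would lie in $B_q(L,L\oplus U)=0$.
- If $q$ is singular, a growing monomial has negative weight. If it contained $a$, which is now the coordinate along $q$, its coefficient would lie in $B_q(\mathbb Rq\oplus U,V)=0$. This leaves type $uuu$.

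This proves the claim. A cubic in $(s,u)$ has zero Hessian at $o$, and the remaining terms of nonzero weight tend to zero. Therefore
$$h_\lambda(o,\cdot,\cdot)\longrightarrow h_F(o,\cdot,\cdot)=x^2-\tfrac13|y|^2.\tag{6}$$

**Step 3: $h_\lambda$ converges.** The point $o_\lambda=h_\lambda(o)^{-1/3}o$ satisfies $D_\lambda o_\lambda=\gamma(t)$. So the form $h_\lambda(o_\lambda,\cdot,\cdot)$ is Lorentzian, and $o_\lambda$ has square $1$ for it. Apply Gram–Schmidt for this form to the basis $o_\lambda,\partial_{y_1},\dots,\partial_{y_n}$, normalising the last $n$ vectors to have square $-\frac13$. This gives a frame $G_\lambda$ of $h_\lambda$ at $o_\lambda$, depending smoothly on $\lambda$. By (6), $G_\lambda\to\mathrm{id}$.

Now $A_t=D_\lambda G_\lambda$ is a frame of $h$ at $\gamma(t)$. By Lemma 1, the cubics $h\circ A_t$ form a bounded family. Hence
$$h_\lambda=(h\circ A_t)\circ G_\lambda^{-1}$$
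stays bounded in the limit. So **there are no growing monomials**, and $h_\lambda\to h_F$. Consequently
$$h\circ A_t=h_\lambda\circ G_\lambda\longrightarrow h_F .$$

**Step 4: admissibility and uniqueness.** The bound of Lemma 1 passes to the limit $h_F$. For unit vectors $c$ and $\xi$, evaluate it at the unit vector $(s,u,w)=(c/\sqrt3,\ \sqrt{2/3}\,\xi,\ 0)$. This gives
$$\kappa\,|\langle\xi,F(c)\xi\rangle|\le\kappa,$$
so $F$ is admissible.

Any other frames along the ray have the form $A_t\circ\operatorname{diag}(1,O_t)$ with $O_t\in\mathrm O(n)$. Since $\mathrm O(n)$ is compact, every accumulation point of the resulting cubics is $h_F\circ\operatorname{diag}(1,O)$ for some $O\in\mathrm O(n)$. ∎

## 4. Proofs of (B) and (C)

**$\mathcal H_F$ is a CCPSR manifold.** Write (3) as
$$h_F=a\,(b^2-|s|^2)-\langle u,M(l)u\rangle,\qquad M(l)=bI-F(s).$$
Admissibility says exactly that $M(l)$ is positive semidefinite on the cone $b\ge|s|$. It is then positive definite for $b>|s|$. On the boundary $b=|s|$ we have $h_F\le0$, so the connected set $\mathcal H_F$ lies in $\{b>|s|\}$.

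We must show that each $z\in\mathcal H_F$ is hyperbolic. Change the coordinates $l$ by a Lorentz transformation preserving the cone and by a positive scalar, so that $z$ has $l=(1,0)$. Rescale $a$ to compensate for the scalar, and change $u$ linearly so that $M(1,0)=I$. These changes preserve the shape of the cubic and the semidefiniteness of $M$ on the cone. So, after replacing $F$ by another admissible family, we may assume
$$z=(a,b,s,u)=(a,1,0,u),\qquad a-|u|^2=1 .$$

The second-order term of $h_F(z+\dot z)$ is
$$3B_z(\dot z,\dot z)=\dot b\,\big(2\dot a+a\dot b-2\langle u,\dot u\rangle\big)-\big|\dot u-F(\dot s)u\big|^2-\big(a|\dot s|^2-|F(\dot s)u|^2\big).$$
By admissibility, the last bracket is at least $(a-|u|^2)|\dot s|^2=|\dot s|^2$. Take $\alpha=2\dot a+a\dot b-2\langle u,\dot u\rangle$ as a coordinate in place of $\dot a$. The form becomes $\dot b\,\alpha$ plus a negative definite form in $(\dot s,\dot u)$. So it is Lorentzian.

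**The rest of (B).** By (3), $h_F\circ D_\lambda=h_F$. The connected group $\{D_\lambda\}$ preserves the component $\mathcal H_F$, so it is a one-dimensional group of symmetries.

The curve $D_\lambda o$, $\lambda\ge1$, traces out the ray from $o$ in direction $\partial_w$. The maps $D_\lambda$ are frames along it, with constant standard form $h_F$. So $\mathcal H_F$ is a limit geometry of itself.

Finally, $\lim_{\lambda\to0}\lambda^4D_\lambda o$ is the point $(a,l,u)=(1,0,0)$. It lies in the closure of the cone, and both $h_F$ and $dh_F$ vanish there. So $\mathcal H_F$ is singular at infinity. ∎

**Proof of (C).** If $n\le2$, then $s$ or $u$ is absent, so $F$ plays no role and the table lists all $h_F$. It remains to identify the manifolds.

For $m=0$ and any $n$, we have $h_F=b(ab-|u|^2)$. The manifold $\mathcal H_F$ is parametrised by
$$(a,b,u)=(b^{-2}+b|v|^2,\ b,\ bv),\qquad b>0,\quad v\in\mathbb R^{n-1}.$$
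The maps
$$(a,b,u)\mapsto(a+2\langle u,k\rangle+b|k|^2,\ b,\ u+bk),\qquad k\in\mathbb R^{n-1},$$
preserve $h_F$ and act by $(b,v)\mapsto(b,v+k)$. The map $D_\lambda$ acts by $(b,v)\mapsto(\lambda^2b,\lambda^{-3}v)$. Together they form a simply transitive group of symmetries $\mathbb R_{>0}\ltimes\mathbb R^{n-1}$.

For $n=1$ the manifold is the curve $\{ab^2=1,\ b>0\}$. In general, substituting the parametrisation into $-\frac13\partial^2h_F$ gives the metric
$$2\,\frac{db^2}{b^2}+\frac23\,b^3|dv|^2=\frac89\cdot\frac{d\eta^2+|dv|^2}{\eta^2},\qquad\eta=\tfrac2{\sqrt3}\,b^{-3/2}.$$
For $n=2$ this is the hyperbolic plane, with curvature $-9/8$.

For $n=2$ and $m=1$, we have $h_F=a(b+s)(b-s)$. Rescale the three factors by positive numbers with product $1$. This is a simply transitive isometric action of the abelian group $\mathbb R^2$, so $\mathcal H_F$ is the flat plane. ∎

This completes the proof of the theorem.

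## 5. Two consequences

**Corollary 1.** *Up to linear equivalence, the limit polynomial of a ray in $\mathcal H$ depends only on its endpoint $q$. If $r=\operatorname{rank}\partial^2h_q$, then in (A) one can take*
$$m=\begin{cases}n+1-r&\text{if }dh_q\ne0,\\ r-1&\text{if }dh_q=0.\end{cases}$$

*Proof.* We use the spaces $T$ and $K$ from the proof of Lemma 2.

Let $q$ be smooth. The absence of growing monomials says that $h(L,L,T)=0$. So (5) is a well-defined cubic on $(V/T)\oplus L\oplus(T/L)$, and this description involves only $h$ and $q$. The plane $\Pi=\operatorname{span}(p,q)$ is nondegenerate for $B_q$, and $T=\mathbb Rq\oplus\Pi^\perp$. Thus
$$r=2+\operatorname{rank}B_q|_T=2+\dim U=n+1-m.$$

Let $q$ be singular. Then $h(q,K,V)=0$, and the absence of growing monomials gives $h|_K=0$. So (5) is well defined on $\mathbb Rq\oplus(V/K)\oplus(K/\mathbb Rq)$, which again involves only $h$ and $q$. Here $r=\dim L=m+1$. ∎

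Regular boundary behaviour, as defined in [L1], includes the condition of not being singular at infinity. So the next statement recovers the classification in [L1, Theorem 1.15].

**Corollary 2.** *If $\mathcal H$ is not singular at infinity, every limit geometry of $\mathcal H$ is equivalent to the model with $m=0$, on which $\mathbb R_{>0}\ltimes\mathbb R^{n-1}$ acts simply transitively.*

*Proof.* The endpoint $q$ of any ray is smooth. Use the coordinates of Step 1, and suppose $m>0$. Put $l_\tau=f+\tau\,\partial_{s_1}$. Since $h$ has no monomials of type $lll$ or $llu$,
$$h(l_\tau)=0,\qquad dh_{l_\tau}=(1-\tau^2)\,da .$$
Fix $0<\tau_0<1$. For small $\varepsilon>0$, it follows that $h>0$ on the segment $\{l_\tau+\varepsilon e:0\le\tau\le\tau_0\}$. This segment starts at $f+\varepsilon e\in C$, so it lies in $C$. Letting $\varepsilon\to0$ and then $\tau_0\to1$ gives $l_1\in\partial C$. But $l_1\ne0$ and $dh_{l_1}=0$, a contradiction. ∎
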